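\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,mathptmx}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem*{thmA}{Theorem A}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Liouville systems with one bubble]{A short proof of the sharp estimates for Liouville systems with one bubble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider solutions of the Liouville system
$$\Delta_g u_i^k+\sum_{j=1}^n a_{ij}\rho_j^k\Big(\frac{h_je^{u_j^k}}{\int_M h_je^{u_j^k}}-1\Big)=0,\quad i=1,\dots,n,$$
on a compact surface that blow up as $\rho^k$ approaches the first critical hypersurface. We give a short proof of the sharp estimates of Lin and Zhang for
\begin{enumerate}
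\item the position of the bubble,
\item the distance from $\rho^k$ to the hypersurface.
\end{enumerate}
The proof needs no approximate solution and no Fourier decomposition. A reflection argument shows that the solutions are almost radial, and both estimates then follow from one symmetrized Pohozaev identity.
\end{abstract}

\maketitle

\section{Introduction}

Fix a compact Riemann surface $(M,g)$ of unit area, an index set $I=\{1,\dots,n\}$ with $n\ge2$, and positive functions $h_i\in C^3(M)$, $i\in I$. This article concerns the Liouville system
\begin{equation}\label{sys}
\Delta_g u_i+\sum_{j\in I}a_{ij}\rho_j\Big(\frac{h_je^{u_j}}{\int_Mh_je^{u_j}dV_g}-1\Big)=0,\quad i\in I,
\end{equation}
the version with several species of the mean field equation of conformal geometry and vortex theory. The only assumption on the matrix $A=(a_{ij})$ is
$$(H1):\quad a_{ij}=a_{ji}\ge0,\mbox{ and $A$ is irreducible and invertible.}$$
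For $J\subset I$ put
$$\Lambda_J(\rho)=8\pi\sum_{i\in J}\rho_i-\sum_{i,j\in J}a_{ij}\rho_i\rho_j .$$
The first critical hypersurface is
$$\Gamma_1=\{\rho:\ \Lambda_I(\rho)=0,\ \ \Lambda_J(\rho)>0\mbox{ for }\emptyset\ne J\subsetneq I\}.$$
For $\rho\in\Gamma_1$ all $\rho_i$ are positive, and we write
$$m_i=\frac1{2\pi}\sum_ja_{ij}\rho_j,\qquad m=\min_im_i,\qquad I_1=\{i:\ m_i=m\}.$$
Since $\sum_i(4-m_i)\rho_i=0$, we have $m<4$ unless every $m_i$ equals $4$. In the latter case $\rho$ is denoted by $Q$.

Throughout, $u^k$ solves \eqref{sys} with parameter $\rho^k\to\rho\in\Gamma_1$ and blows up. This means that the functions
$$\Theta_i^k=u_i^k-\log\int_Mh_ie^{u_i^k}dV_g$$
satisfy $\max_i\max_M\Theta_i^k\to\infty$. Let $M_k$ be the maximum of any one of the $\Theta_i^k$, let $p_k$ be a maximum point of any one component $u_\ell^k$, and set $\ep_k=e^{-M_k/2}$. We show in Lemma \ref{full} that $m>2$ and that, along a subsequence, $p_k\to p$ and
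$$\Theta_i^k(\ep_ky)-M_k+\log(\rho_ih_i(p))\to U_i(y)$$
in normalized isothermal coordinates centered at $p_k$. Here $U$ is a radial solution of
\begin{equation}\label{entire}
\Delta U_i+\sum_{j\in I}a_{ij}e^{U_j}=0\ \mbox{ in }\R^2,\qquad \int_{\R^2}e^{U_i}<\infty,\qquad i\in I.
\end{equation}
We work along such a subsequence, with $\ell$ fixed. The constants $c_i$ of \cite{LZ3} are
\begin{equation}\label{ci}
c_i=U_i(0)+\frac1{2\pi}\sum_ja_{ij}\int_{\R^2}\log|y|\,e^{U_j}dy .
\end{equation}
Let $K$ be the Gauss curvature, $d(x,z)$ the distance, and $G$ the Green's function with mean zero, so that $-\Delta_gG(\cdot,z)=\delta_z-1$. Its regular part is $\gamma=G+\frac1{2\pi}\log d$, and $\nabla_1\gamma$ is the gradient of $\gamma$ in the first variable.

The next three theorems are the main results of Lin and Zhang \cite{LZ3}. The first one locates the bubble.

\begin{thm}\label{T1}
Assume that for each $k$ the numbers $\rho_i^k-\rho_i$, $i\in I$, have a common sign. Then
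\begin{equation}\label{loc}
\sum_{i\in I}\rho_i\Big(\nabla\log h_i(p_k)+2\pi m_i\nabla_1\gamma(p_k,p_k)\Big)=
\begin{cases}O(\ep_k^{m-2}),&\rho\ne Q,\\ O(\ep_k^2\log\ep_k^{-1}),&\rho=Q.\end{cases}
\end{equation}
\end{thm}

The other two give the leading term of $\Lambda_I(\rho^k)$. For $m<4$ and $i\in I_1$ let
\begin{equation}\label{Di}
D_i=\lim_{\delta\to0}\Big(\delta^{2-m}-\frac{m-2}{2\pi}\int_{M\setminus B(p,\delta)}\frac{h_i(x)}{h_i(p)}e^{2\pi m(G(x,p)-\gamma(p,p))}dV_g\Big).
\end{equation}

\begin{thm}\label{T2}
Under the sign condition of Theorem \ref{T1}, if $\rho\ne Q$, then
$$\Lambda_I(\rho^k)=8\pi^2\sum_{i\in I_1}\big(e^{c_i}D_i+o(1)\big)\ep_k^{m-2}.$$
\end{thm}

\begin{thm}\label{T3}
Under the sign condition of Theorem \ref{T1}, if $\rho=Q$, then
$$\Lambda_I(\rho^k)=-16\pi^2\Big(\sum_{i\in I}b_ie^{c_i}+o(1)\Big)\ep_k^2\log\ep_k^{-1},$$
where $b_i=\frac14\big(\Delta_g\log h_i(p)-2K(p)+8\pi+|\nabla\log h_i(p)+8\pi\nabla_1\gamma(p,p)|^2\big)$.
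\end{thm}

\begin{rem}
For $\rho\ne Q$ the arXiv version of \cite{LZ3} has $2\pi m$ in \eqref{loc} instead of $2\pi m_i$. This is a misprint: the argument given there produces $m_i$, and $m_i$ is what appears in \cite{HZ,AFHZ}. The two expressions differ by $2\pi(4-m)(\sum_i\rho_i)\nabla_1\gamma(p_k,p_k)$, so they agree on the round sphere and on flat tori.

In general the correction is necessary. If both versions held, $p$ would be a common critical point of $\gamma(x,x)$ and $\sum_i\rho_i\log h_i$. When $\gamma(x,x)$ is not constant, the $h_i$ can be chosen so that there is no such point. Yet for the matrices treated in \cite{LZ2} the degree of \eqref{sys} along the ray $t\rho$ jumps from $1$ to $1-\chi(M)$ at $t=1$, which forces blowup if $\chi(M)\neq0$.
\end{rem}

We derive Theorems \ref{T2} and \ref{T3} from a single formula, which holds without the sign condition. Put $m_i^k=\frac1{2\pi}\sum_ja_{ij}\rho_j^k$ and
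\begin{equation}\label{WD}
\begin{aligned}
W_i^k(x)&=\frac{h_i(x)}{h_i(p_k)}e^{2\pi m_i^k(G(x,p_k)-\gamma(p_k,p_k))},\\
D_i^k(\delta)&=\delta^{2-m_i^k}-\frac{m_i^k-2}{2\pi}\int_{M\setminus B(p_k,\delta)}W_i^kdV_g .
\end{aligned}
\end{equation}

\begin{thm}\label{T4}
Let $0<\tau\le1$ and $\tau<m-2$. With the numbers $c_i^k\to c_i$ defined in \eqref{cik},
$$\Lambda_I(\rho^k)=8\pi^2\sum_{i\in I}e^{c_i^k}\ep_k^{m_i^k-2}D_i^k(\ep_k)+O(\ep_k^{2\tau}).$$
\end{thm}

Proposition \ref{locprop} is the corresponding statement about $p_k$. The sign condition serves only to replace $\rho_i^k,m_i^k$ by $\rho_i,m_i$. (A remark in \cite{LZ3} states without proof that it can be omitted when $n=2$ and $\rho\neq Q$. We make no claim about this.)

For a single equation, estimates of this kind are due to Chen and Lin \cite{CL}. The proof for systems in \cite{LZ3} starts from the uniform estimate of \cite{LZ1}, classifies the kernel of the linearized system, and expands $u^k$ to second order about a sequence of entire solutions, one Fourier mode at a time. Later work on several bubbles \cite{HZ,AFHZ} and on local uniqueness \cite{CLZ} also relies on local expansions about entire solutions.

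We neither prove nor use such expansions. When the Pohozaev identity is written as a double integral over $M\times M$, it contains the masses $\rho_i^k$ exactly, so local masses never have to be compared with those of an entire solution. What remains are integrals of $e^{\Theta_i^k}$ against functions that vanish at $p_k$. To compute them it is enough to know the tail of the bubble, which Green's formula provides, and to know that the bubble is almost radial. The second fact involves the linearized system only on odd functions, where it is governed by a positive kernel. Apart from standard facts about $G$, the one result that we quote is the following classical symmetry theorem, which is also an input of \cite{LZ3}.

\begin{thmA}[Chipot--Shafrir--Wolansky \cite{CSW}, see also {\cite[Theorem A]{LZ1}}]
Under $(H1)$, the components of any solution of \eqref{entire} are radially symmetric about a common point.
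\end{thmA}

The individual devices are known. Symmetrization of the Green's function was used by Ohtsuka and Suzuki \cite{OS} to study blowup points, and here we keep track of its remainder. The potential estimates of section three are in the manner of Chen--Li \cite{ChLi} and Bartolucci--Chen--Lin--Tarantello \cite{BCLT}. Comparison with a reflected solution comes from the method of moving planes, see \cite{Li} for bubbling solutions and \cite{CLO} for the integral form. The Perron--Frobenius argument on odd functions is familiar from the study of ground states, for instance in \cite{FL}. From \cite{LZ3} we keep the comparison of masses in Lemma \ref{full}, and the idea of normalizing an error term and passing to a solution of the linearized system.

Section two contains two lemmas on entire solutions. In section three we find the bubble and its tail, and in section four we prove that it is almost radial. Section five gives the Pohozaev identity and applies it to translations. In section six we apply it to the dilation and finish the proofs.

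\section{Preliminary results on entire solutions}

Let $\emptyset\ne J\subset I$. In this section $U_i$, $i\in J$, are $C^1$ functions on $\R^2$ with $e^{U_i}\in L^1\cap L^\infty$ and
\begin{equation}\label{grad}
\nabla U_i(y)=-\frac1{2\pi}\sum_{j\in J}a_{ij}\int_{\R^2}\frac{y-z}{|y-z|^2}e^{U_j(z)}dz .
\end{equation}
Then $\nabla U_i$ is bounded, $-\Delta U_i=\sum_{j\in J}a_{ij}e^{U_j}$, and
\begin{equation}\label{pot}
U_i(y)=U_i(0)-\frac1{2\pi}\sum_{j\in J}a_{ij}\int_{\R^2}\log\frac{|y-z|}{|z|}\,e^{U_j(z)}dz .
\end{equation}

\subsection{Odd solutions of the linearized system}
Write $y^*=(-y_1,y_2)$ and $\R^2_+=\{y_1>0\}$. The Green's function of $\R^2_+$,
$$P(y,z)=\frac1{2\pi}\log\frac{|y-z^*|}{|y-z|},$$
is positive and symmetric. For $0<\beta\le1$ it satisfies
$$P(y,z)\le\frac1{2\pi}\log\Big(1+\frac{2|z|}{|y-z|}\Big)\le\frac{C|z|^\beta}{|y-z|^\beta},\qquad|\nabla_yP(y,z)|\le\frac C{|y-z|}.$$
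Treating the disc $|y-z|<|y|/2$ separately, we get for $t>2+\beta$
\begin{equation}\label{Pest}
\int_{\R^2_+}\frac{P(y,z)}{(1+|z|)^t}dz\le\frac C{(1+|y|)^\beta},\qquad\int_{\R^2_+}\frac{|\nabla_yP(y,z)|}{(1+|z|)^t}dz\le C.
\end{equation}

\begin{lem}\label{sign}
Let $J=I$, and let $U$ be radial with $e^{U_i}\le C(1+|y|)^{-s}$ for some $s>2$. For bounded continuous $w:\R^2_+\to\R^n$ define
$$(Tw)_i(y)=\sum_ja_{ij}\int_{\R^2_+}P(y,z)e^{U_j(z)}w_j(z)dz .$$
If $w=Tw$ and $w\not\equiv0$, then either all $w_i$ are positive on $\R^2_+$ or all are negative.
\end{lem}

\noindent{\bf Proof of Lemma \ref{sign}:}
Each $U_i$ is radial with $\Delta U_i<0$, so the bounded function $Z_i=-\partial_1U_i$ is odd in $y_1$ and positive on $\R^2_+$. Differentiate \eqref{pot}, letting the derivative fall on $e^{U_j}$. By oddness the result is $Z=TZ$.

The operator $T$ is symmetric for the pairing $\langle w,w'\rangle=\sum_i\int_{\R^2_+}e^{U_i}w_iw_i'$. Taking absolute values componentwise, we have
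$$T|w|-|w|\ge0,\qquad\langle Z,T|w|-|w|\rangle=\langle TZ-Z,|w|\rangle=0.$$
Hence $T|w|=|w|$, and so $Tw^+=w^+$. After a change of sign we may assume $w_j^+\not\equiv0$ for some $j$. Then $w_i^+=(Tw^+)_i$ is positive everywhere for each $i$ with $a_{ij}>0$. Since $A$ is irreducible, repeating this step reaches every index. $\Box$

\subsection{The masses of an entire solution}
The next lemma is known \cite{CK,CSW}. We include a proof, since the submatrix $(a_{ij})_{i,j\in J}$ need not satisfy $(H1)$.

\begin{lem}\label{poh}
Let $\sigma_i=\int_{\R^2}e^{U_i}$ and $\mu_i=\frac1{2\pi}\sum_{j\in J}a_{ij}\sigma_j$ for $i\in J$. Then $\mu_i>2$ and $\Lambda_J(\sigma)=0$.
\end{lem}

\noindent{\bf Proof of Lemma \ref{poh}:}
As $|y-z|/|z|\le(1+|y|)(1+1/|z|)$, \eqref{pot} gives $U_i\ge-\mu_i\log(1+|y|)-C$. So $e^{U_i}\in L^1$ forces $\mu_i>2$.

Let $X(y)=\chi(y/R)y$, where $\chi\in C_c^\infty(\R^2)$ equals $1$ near $0$. Insert \eqref{grad} in $\sum_i\int\dv(e^{U_i}X)=0$ and symmetrize in $(i,y)$ and $(j,z)$:
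$$\sum_{i\in J}\int e^{U_i}\dv X=\frac1{4\pi}\sum_{i,j\in J}a_{ij}\iint\frac{(X(y)-X(z))\cdot(y-z)}{|y-z|^2}e^{U_i(y)+U_j(z)}dydz .$$
The Lipschitz constant of $X$ does not depend on $R$. Letting $R\to\infty$, we get $\Lambda_J(\sigma)=0$ by dominated convergence. $\Box$

\section{First order estimates}

From now on $k$ is large and constants are independent of $k$. We write $\ep=\ep_k$, $W_i=W_i^k$, $d(x)=d(x,p_k)$, and omit $k$ from the functions introduced below. We use the standard estimates
$$G(x,z)=-\frac1{2\pi}\log d(x,z)+O(1),\qquad|\nabla G(x,z)|\le C/d(x,z).$$

Translate a fixed isothermal chart at $p$ and compose it with a suitable complex quadratic polynomial. This gives coordinates $x\in B_{2r_0}$ centered at $p_k$, with $r_0<1$ fixed, in which
$$g=e^\psi|dx|^2,\qquad\psi(0)=0,\quad\nabla\psi(0)=0,\quad\Delta\psi=-2Ke^\psi .$$
These charts converge smoothly to a chart centered at $p$. Let $B=B_{r_0}$. The function $H(x,z)=G(x,z)+\frac1{2\pi}\log|x-z|$ is smooth and symmetric, and $\Delta_xH=e^\psi$.

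We have $d(x)=|x|+O(|x|^3)$, and therefore $H(x,0)=\gamma(x,p_k)+O(|x|^2)$. For the same reason, replacing $B(p_k,\delta)$ by the coordinate disc $B_\delta$ changes $D_i^k(\delta)$ by $O(\delta^{4-m_i^k})$. This affects neither Theorem \ref{T4} nor the limit \eqref{Di}, so we use coordinate discs in both. In the chart,
\begin{equation}\label{phi}
W_ie^\psi=|x|^{-m_i^k}e^{\phi_i},\qquad\phi_i=\log\frac{h_i}{h_i(p_k)}+\psi+2\pi m_i^k\big(H(\cdot,0)-H(0,0)\big).
\end{equation}
The functions $\phi_i$ are bounded in $C^3(\bar B)$ and vanish at $0$.

Finally set
$$f_i=\rho_i^kh_ie^{\Theta_i^k},\qquad F_i=f_ie^\psi,\qquad v_i(y)=\log\big(\ep^2F_i(\ep y)\big).$$
Then $\int_Mf_idV_g=\rho_i^k$, and Green's formula for \eqref{sys} reads
\begin{equation}\label{green}
\log\frac{f_i(x)}{f_i(p_k)}=\log\frac{h_i(x)}{h_i(p_k)}+\sum_ja_{ij}\int_M\big(G(x,z)-G(p_k,z)\big)f_j(z)dV_g .
\end{equation}

\begin{lem}\label{full}
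For every $i\in I$ we have $\max_M\Theta_i^k=M_k+O(1)$ and $m_i>2$. Along a subsequence $v_i\to U_i$ in $C^1_{loc}(\R^2)$, where $U$ is radial, satisfies \eqref{grad} with $J=I$, and $\int_{\R^2}e^{U_i}=\rho_i$.
\end{lem}

\noindent{\bf Proof of Lemma \ref{full}:}
Assume for the moment that
\begin{equation}\label{temp}
\max_i\max_M\Theta_i^k\le M_k+C,\qquad\Theta_\ell^k(p_k)\ge M_k-C.
\end{equation}
Then $v_i\le C$ and $v_\ell(0)\ge-C$. For fixed $R$ and $|y|\le R/2$, differentiation of \eqref{green} gives
$$\nabla v_i(y)=-\frac1{2\pi}\sum_ja_{ij}\int_{|z|<R}\frac{y-z}{|y-z|^2}e^{v_j(z)}dz+O(\ep)+O(1/R).$$
In particular $\nabla v_i$ is locally bounded. Along a subsequence, $v_i\to U_i$ locally uniformly for $i$ in a set $J\ni\ell$, and $v_i\to-\infty$ locally uniformly for $i\notin J$. By Fatou's lemma $\sigma_i=\int e^{U_i}\le\rho_i$. Letting $k\to\infty$ and then $R\to\infty$ above, we obtain convergence in $C^1_{loc}$ and \eqref{grad}. With $t_i=\rho_i-\sigma_i\ge0$, Lemma \ref{poh} yields
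$$0\le\Lambda_J(\rho)=\Lambda_J(\rho)-\Lambda_J(\sigma)=-4\pi\sum_{i\in J}(\mu_i-2)t_i-\sum_{i,j\in J}a_{ij}t_it_j .$$
So all $t_i$ vanish and $\Lambda_J(\rho)=0$. Hence $J=I$ and $m_i=\mu_i>2$. By Theorem A, $U$ is radial about some point. As $\Delta U_\ell<0$, this point is the only critical point of $U_\ell$. It is the origin, because $\nabla v_\ell(0)=O(\ep)$.

It remains to justify \eqref{temp}. It holds if $M_k$ and $p_k$ are both taken from the $\Theta_i^k$ with the largest maximum. For that choice we have just shown that $J=I$ along any subsequence. So the maxima of the $\Theta_i^k$ differ by $O(1)$, and \eqref{temp} holds for every choice. $\Box$

\medskip

For the rest of the paper fix $\tau$ and $s$ with
$$0<\tau\le1,\qquad2+\tau<s<m .$$

\begin{lem}\label{decay}
On $M$ we have $f_i\le C\ep^{-2}(1+d/\ep)^{-s}$. Consequently
\begin{equation}\label{first}
\int_Md(x)f_i(x)dV_g\le C\ep^\tau,\qquad f_i\le C\ep^\tau\ \mbox{ on }M\setminus B.
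\end{equation}
\end{lem}

\noindent{\bf Proof of Lemma \ref{decay}:}
Let $\alpha_j$ be the integral of $f_j$ over $\{d\le R\ep\}$. By Lemma \ref{full} we can fix $R>1$ so that $\frac1{2\pi}\sum_ja_{ij}(2\alpha_j-\rho_j^k)\ge s$ for all $i$ and all large $k$. Since $f_i\le C\ep^{-2}$, we may assume $t:=d(x)/\ep\ge2R$. The triangle inequality gives
$$\frac{d(z)}{d(x,z)}\le\frac{2R}t\ \mbox{ if }d(z)\le R\ep,\qquad\frac{d(z)}{d(x,z)}\le t\Big(1+\frac\ep{d(x,z)}\Big)\ \mbox{ for all }z.$$
Moreover $\int_M\log(1+\ep/d(x,z))f_j(z)dV_g\le C$, because $f_j\le C\ep^{-2}$ and $f_j$ has bounded mass. So \eqref{green} implies
\begin{align*}
\log(\ep^2f_i(x))&\le C+\frac1{2\pi}\sum_ja_{ij}\int_M\log\frac{d(z)}{d(x,z)}f_j(z)dV_g\\
&\le C-\frac1{2\pi}\sum_ja_{ij}(2\alpha_j-\rho_j^k)\log t\le C-s\log t .
\end{align*}
Now \eqref{first} follows from $d\le Cd^\tau$ and $s>2+\tau$. $\Box$

\medskip

A second use of \eqref{green} gives the tail of the bubble. Define $\kappa_i=e^{c_i^k}\ep^{m_i^k-2}$, where
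\begin{equation}\label{cik}
c_i^k=v_i(0)+\sum_ja_{ij}\int_M\Big(\gamma(p_k,p_k)-G(p_k,z)-\frac{\log\ep}{2\pi}\Big)f_j(z)dV_g .
\end{equation}
The bracket equals $\frac1{2\pi}\log(d(z)/\ep)+O(d(z))$. So $c_i^k\to c_i$ by Lemmas \ref{full} and \ref{decay} and dominated convergence.

\begin{prop}\label{tail}
If $r=d(x)\ge\ep/2$, then $f_i(x)=\kappa_iW_i(x)\big(1+O((\ep/r)^\tau)\big)$.
\end{prop}

\noindent{\bf Proof of Proposition \ref{tail}:}
By \eqref{WD}, \eqref{green} and \eqref{cik},
$$\log\frac{f_i(x)}{\kappa_iW_i(x)}=\sum_ja_{ij}\int_M\big(G(x,z)-G(x,p_k)\big)f_j(z)dV_g .$$
Where $d(x,z)\ge r/2$ we have $|G(x,z)-G(x,p_k)|\le C(d(z)/r)^\tau$. This follows from the bound on $\nabla G$ if $d(z)\le r/2$, and from $G=-\frac1{2\pi}\log d+O(1)$ otherwise. By Lemma \ref{decay} this region contributes $O((\ep/r)^\tau)$.

On the ball $d(x,z)<r/2$ we have $f_j\le C\ep^{s-2}r^{-s}$, and the integral of $|G(x,z)-G(x,p_k)|$ is $O(r^2)$. So the ball contributes $O((\ep/r)^{s-2})$, and $s-2>\tau$. $\Box$

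\section{Second order estimates}

The main step is that $F_i$ becomes almost radial once the explicit factor $e^{\phi_i}$ is removed.

\begin{prop}\label{radial}
Let $S_i=F_ie^{-\phi_i}$. If $|x|=|x'|\le r_0$, then $S_i(x')=S_i(x)(1+O(\ep^\tau))$.
\end{prop}

\noindent{\bf Proof of Proposition \ref{radial}:}
Let
$$N_i(x)=-\frac1{2\pi}\sum_ja_{ij}\int_B\log|x-z|\,F_j(z)dz .$$
For $x\in B$, \eqref{phi} and \eqref{green} give
\begin{align*}
\nabla(\log S_i-N_i)(x)&=\sum_ja_{ij}\int_B\nabla_x\big(H(x,z)-H(x,0)\big)F_j(z)dz\\
&\quad+\sum_ja_{ij}\int_{M\setminus B}\nabla_x\big(G(x,z)-H(x,0)\big)f_j(z)dV_g ,
\end{align*}
and this is $O(\ep^\tau)$ by \eqref{first}. In particular
\begin{equation}\label{lip}
|\nabla(\log F_i-N_i)|\le C\quad\mbox{in }B,
\end{equation}
and it suffices to prove that
$$\lambda_k:=\max\big\{|N_i(x)-N_i(x')|:\ i\in I,\ |x|=|x'|\le r_0\big\}=O(\ep^\tau).$$

Suppose instead that $\ep^\tau/\lambda_k\to0$ along a subsequence. Rotate the coordinates so that the maximum is attained at a pair $x,x^*$. Since $U$ is radial, we still have $v_i\to U_i$. On $\Omega_k=\{y\in\R^2_+:|y|\le r_0/\ep\}$ put
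$$w_i^k(y)=\frac{N_i(\ep y)-N_i(\ep y^*)}{\lambda_k},\qquad\zeta_i^k(y)=\frac{e^{v_i(y)}-e^{v_i(y^*)}}{\lambda_k}.$$
Then $\max_i\max_{\Omega_k}|w_i^k|=1$, and by the definition of $N_i$
\begin{equation}\label{weq}
w_i^k(y)=\sum_ja_{ij}\int_{\Omega_k}P(y,z)\zeta_j^k(z)dz .
\end{equation}
By \eqref{lip}, $v_j(z)-v_j(z^*)=\lambda_kw_j^k(z)+O(\ep|z|)$, and $\ep|z|\le\ep^\tau|z|^\tau$ on $\Omega_k$. The mean value theorem and Lemma \ref{decay} now give, with $\tilde v_j(z)$ between $v_j(z)$ and $v_j(z^*)$,
\begin{equation}\label{zeta}
\zeta_j^k(z)=e^{\tilde v_j(z)}\big(w_j^k(z)+o(1)|z|^\tau\big),\qquad|\zeta_j^k(z)|\le C(1+|z|)^{\tau-s}.
\end{equation}

Since $s-\tau>2$, \eqref{Pest} shows that $|\nabla w_i^k|\le C$ and $|w_i^k|\le C(1+|y|)^{-\beta}$ for some $\beta>0$. So a subsequence of $w^k$ converges, uniformly on bounded sets, to a bounded function $w$. The maximum $1$ is attained in a fixed bounded set, hence $w\not\equiv0$. By \eqref{zeta} and dominated convergence, \eqref{weq} becomes $w=Tw$. By Lemma \ref{sign} the $w_j$ are all positive or all negative.

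On the other hand $\nabla u_\ell^k(p_k)=0$, so $\nabla N_\ell(0)=O(1)$ by \eqref{lip}. Therefore
$$\frac1{2\pi}\sum_ja_{\ell j}\int_{\Omega_k}\frac{z_1}{|z|^2}\zeta_j^k(z)dz=\frac\ep{\lambda_k}\partial_1N_\ell(0)\to0 .$$
In the limit $\sum_ja_{\ell j}\int_{\R^2_+}z_1|z|^{-2}e^{U_j}w_j\,dz=0$. This is impossible when the $w_j$ have one strict sign. $\Box$

\medskip

We can now integrate $f_i$ against functions that vanish at $p_k$. Let
\begin{equation}\label{eta}
\eta_{i,k}=\ep^{m_i^k-2}\int_\ep^1r^{3-m_i^k}dr,\qquad\eta_k=\ep^{2\tau}+\sum_i\eta_{i,k}.
\end{equation}

\begin{prop}\label{moment}
If $\|\Psi\|_{C^2(M)}\le C$ and $\Psi(p_k)=0$, then
$$\int_Mf_i\Psi\,dV_g=\kappa_i\int_{M\setminus B_\ep}W_i\Psi\,dV_g+O(\ep^{2\tau})=O(\eta_k).$$
\end{prop}

\noindent{\bf Proof of Proposition \ref{moment}:}
On $M\setminus B$, Proposition \ref{tail} gives $f_i-\kappa_iW_i=O(\ep^{2\tau})$, since $m_i^k>s>2+\tau$. In $B$ put $\bar S_i(r)=S_i(r,0)$ and
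$$q(r)=\int_0^{2\pi}(e^{\phi_i}\Psi)(r\cos\theta,r\sin\theta)d\theta .$$
The linear part of $e^{\phi_i}\Psi$ integrates to zero, so $|q(r)|\le Cr^2\le Cr^{2\tau}$. By Proposition \ref{radial} and \eqref{first},
$$\Big|\int_BF_i\Psi\,dx-\int_0^{r_0}\bar S_i(r)q(r)r\,dr\Big|\le C\ep^\tau\int_B|x|F_i\,dx\le C\ep^{2\tau}.$$
The interval $(0,\ep)$ contributes $O(\ep^2)$, because $\bar S_i\le C\ep^{-2}$. For $r\ge\ep$, Proposition \ref{tail} and \eqref{phi} give $|\bar S_i(r)-\kappa_ir^{-m_i^k}|\le C\ep^{-2}(\ep/r)^{s+\tau}$. So replacing $\bar S_i(r)$ by $\kappa_ir^{-m_i^k}$ costs at most
$$C\int_\ep^\infty\ep^{-2}(\ep/r)^{s+\tau}r^{1+2\tau}dr=C\ep^{2\tau}\int_1^\infty t^{1+\tau-s}dt\le C\ep^{2\tau}.$$
Finally $\int_\ep^{r_0}r^{1-m_i^k}q(r)dr=\int_{B\setminus B_\ep}W_i\Psi\,dV_g$. This proves the first equality, and the second follows from $|q(r)|\le Cr^2$. $\Box$

\section{Location of the blowup point}

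Let $X$ be the vector field $\chi(x)\xi$, with $\xi$ a constant unit vector, or $\chi(x)x$. Here $\chi\in C_c^\infty(B_{2r_0})$ is fixed and equals $1$ on $B$. Letting $X$ act on each variable of $G$, we define the symmetric kernel
$$L(x,z)=X_xG(x,z)+X_zG(x,z).$$
In the chart,
\begin{equation}\label{L}
L(x,z)=-\frac{(X(x)-X(z))\cdot(x-z)}{2\pi|x-z|^2}+X_xH(x,z)+X_zH(x,z).
\end{equation}
The first term is bounded, and on $B\times B$ it is the constant $0$ or $-\frac1{2\pi}$. Hence $L$ is bounded on $M\times M$ and smooth on $B_{r_0/2}\times M$, uniformly in $k$. In particular the functions
$$\Psi_i=\dv_gX+X\log h_i+2\pi m_i^kL(\cdot,p_k)$$
are bounded in $C^2(M)$. The Pohozaev identity takes the following form.

\begin{lem}\label{ident}
With $L_0=L(p_k,p_k)$,
\begin{equation}\label{PI}
\sum_i\rho_i^k\big(\Psi_i(p_k)-\pi m_i^kL_0\big)=-\sum_i\int_Mf_i\big(\Psi_i-\Psi_i(p_k)\big)dV_g+O(\ep^{2\tau}).
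\end{equation}
\end{lem}

\noindent{\bf Proof of Lemma \ref{ident}:}
Insert \eqref{green} in $\sum_i\int_M\dv_g(f_iX)dV_g=0$ and symmetrize:
\begin{equation}\label{exact}
\sum_i\int_Mf_i(\dv_gX+X\log h_i)+\frac12\sum_{i,j}a_{ij}\iint_{M\times M}L(x,z)f_i(x)f_j(z)=0 .
\end{equation}
We have
$$|L(x,z)-L(x,p_k)-L(p_k,z)+L_0|\le Cd(x)d(z).$$
This follows from the bound on the mixed derivatives of $L$ if $x$ or $z$ lies in $B_{r_0/2}$, and from the bound on $L$ otherwise. So by \eqref{first} the second term of \eqref{exact} equals
$$\sum_i2\pi m_i^k\int_ML(\cdot,p_k)f_i\,dV_g-\pi L_0\sum_im_i^k\rho_i^k+O(\ep^{2\tau}).$$
Thus $\sum_i\int_Mf_i\Psi_i\,dV_g=\pi L_0\sum_im_i^k\rho_i^k+O(\ep^{2\tau})$, which is \eqref{PI}. $\Box$

\begin{prop}\label{locprop}
Without any sign condition,
$$\sum_i\rho_i^k\Big(\nabla\log h_i(p_k)+2\pi m_i^k\nabla_1\gamma(p_k,p_k)\Big)=O(\eta_k).$$
\end{prop}

\noindent{\bf Proof of Proposition \ref{locprop}:}
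Take $X=\chi\xi$. Then $\dv_gX(p_k)=\xi\cdot\nabla\psi(0)=0$, and $L_0=2\xi\cdot\nabla_1\gamma(p_k,p_k)$ by \eqref{L}. So the left side of \eqref{PI} is the component along $\xi$ of the vector in the statement. The right side is $O(\eta_k)$ by Proposition \ref{moment}. $\Box$

\section{The leading term of $\Lambda_I(\rho^k)$}

\subsection{Proof of Theorem \ref{T4}}
Take $X=\chi x$. Then $L_0=-\frac1{2\pi}$ and $\Psi_i(p_k)=2-m_i^k$, so the left side of \eqref{PI} is
$$\sum_i\rho_i^k\Big(2-\frac{m_i^k}2\Big)=\frac{\Lambda_I(\rho^k)}{4\pi}.$$
Since $X(p_k)=0$, we have $L(\cdot,p_k)=XG(\cdot,p_k)$, and therefore $W_i\Psi_i=\dv_g(W_iX)$ away from $p_k$. Let $\omega_i(r)$ be the mean of $e^{\phi_i}$ on the circle $|x|=r$. By Taylor's formula
\begin{equation}\label{omega}
\omega_i(r)=1+b_i^kr^2+O(r^3),\qquad b_i^k=\tfrac14\big(\Delta\phi_i(0)+|\nabla\phi_i(0)|^2\big).
\end{equation}
The divergence theorem and \eqref{phi} give
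\begin{align*}
\int_{M\setminus B_\ep}W_i\big(\Psi_i-\Psi_i(p_k)\big)dV_g&=-2\pi\ep^{2-m_i^k}\omega_i(\ep)+(m_i^k-2)\int_{M\setminus B_\ep}W_i\,dV_g\\
&=-2\pi D_i^k(\ep)+O(\ep^{4-m_i^k}).
\end{align*}
By Proposition \ref{moment}, the right side of \eqref{PI} is therefore $2\pi\sum_i\kappa_iD_i^k(\ep)+O(\ep^{2\tau})$. $\Box$

\subsection{Proofs of Theorems \ref{T2}, \ref{T3} and \ref{T1}}
Choose $\tau=\min\{1,\frac23(m-2)\}$. Then $2\tau>m-2$ if $m<4$, and $\tau=1$ if $m=4$. In polar coordinates, \eqref{WD} and \eqref{phi} give
\begin{equation}\label{polar}
D_i^k(\delta)=D_i^k(r_0)-(m_i^k-2)\int_\delta^{r_0}\big(\omega_i(r)-1\big)r^{1-m_i^k}dr .
\end{equation}
Hence $\kappa_iD_i^k(\ep)=O(\eta_{i,k})$, and $\Lambda_I(\rho^k)=O(\eta_k)$ by Theorem \ref{T4}. On the other hand
$$\Lambda_I(\rho^k)=\Lambda_I(\rho^k)-\Lambda_I(\rho)=-2\pi\sum_i(m_i^k+m_i-4)(\rho_i^k-\rho_i).$$
Since $m_i>2$, the sign condition yields
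\begin{equation}\label{close}
|\rho^k-\rho|\le C\eta_k .
\end{equation}
By \eqref{eta}, $\eta_{i,k}\le(\ep^{m_i^k-2}+\ep^2)\log\ep^{-1}$, so $\eta_k=O(\ep^\tau)$ and $(m_i^k-m_i)\log\ep\to0$. That is,
\begin{equation}\label{power}
r^{m_i^k}=(1+o(1))r^{m_i}\quad\mbox{uniformly for }\ep\le r\le1 .
\end{equation}
Returning to \eqref{eta}, we find
\begin{equation}\label{sizes}
\eta_{i,k}=\begin{cases}O(\ep^{m_i-2}),&m_i<4,\\ O(\ep^2\log\ep^{-1}),&m_i\ge4.\end{cases}
\end{equation}

\medskip

\noindent{\bf Proof of Theorem \ref{T2}:}
Here $m<4$. In Theorem \ref{T4} the remainder is $o(\ep^{m-2})$, and by \eqref{sizes} so are the terms with $i\notin I_1$. For $i\in I_1$ we have $\kappa_i=(e^{c_i}+o(1))\ep^{m-2}$ by \eqref{power}. The integrand in \eqref{polar} is $O(r^{3-m_i^k})$, and $3-m_i^k\to3-m>-1$. Formula \eqref{polar} also holds with $(p,m)$ in place of $(p_k,m_i^k)$, which shows that the limit \eqref{Di} exists. By dominated convergence $D_i^k(\ep)\to D_i$, and the theorem follows. $\Box$

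\medskip

\noindent{\bf Proof of Theorem \ref{T3}:}
Here $m_i^k\to4$ for all $i$. By \eqref{phi},
\begin{align*}
\nabla\phi_i(0)&=\nabla\log h_i(p_k)+2\pi m_i^k\nabla_1\gamma(p_k,p_k),\\
\Delta\phi_i(0)&=\Delta_g\log h_i(p_k)-2K(p_k)+2\pi m_i^k,
\end{align*}
so $b_i^k\to b_i$. From \eqref{omega}, \eqref{polar} and \eqref{power} we get
$$D_i^k(\ep)=-(2b_i+o(1))\log\ep^{-1},\qquad\kappa_i=(e^{c_i}+o(1))\ep^2 .$$
Insert these in Theorem \ref{T4}, whose remainder is now $O(\ep^2)$. $\Box$

\medskip

\noindent{\bf Proof of Theorem \ref{T1}:}
By \eqref{close} we may replace $\rho_i^k,m_i^k$ by $\rho_i,m_i$ in Proposition \ref{locprop}. By \eqref{sizes} and the choice of $\tau$, $\eta_k=O(\ep^{m-2})$ if $\rho\ne Q$, and $\eta_k=O(\ep^2\log\ep^{-1})$ if $\rho=Q$. This is \eqref{loc}. $\Box$

\end{document}
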